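\documentclass[a4paper,oneside,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\bred}[1]{\overset{#1}{\rightsquigarrow}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\G}{\mathbf{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the master theorem for query games with integer feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{query game}, a hidden integer-valued function has to be identified by evaluating it at few points. Martinsson proved a master theorem for such games: if a game of size $n$ can be split into two games of half the size by queries of total weight $\OO(n)$, where a query with answer in $[0,b]$ has weight $\log_2^2(b+1)$, then it can be solved with $\OO(n)$ queries. From this he determined the deterministic query complexity of Mastermind.

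We give a short, self-contained proof of this theorem, consisting of a static coin-weighing lemma, a greedy packing argument and one induction. We also derive the bounds $\Theta(n\log k/\log n+k)$ and $\Theta(n\log k/\log n+k/n)$ for black-peg and white-peg Mastermind with $n$ positions and $k$ colors, both from the same splitting step.
\end{abstract}

\section{Introduction}

The problem of finding the counterfeits among $n$ coins with a spring scale goes back to Shapiro and Fine \cite{SF} in 1960. A weighing has at most $n+1$ outcomes, so $\Omega(n/\log n)$ weighings are necessary. This order was soon attained by Erd\H{o}s and R\'enyi \cite{ER} with random weighings, and by Lindstr\"om \cite{Lin65} and Cantor and Mills \cite{CM} with explicit ones. All of these schemes are \emph{static}: no weighing depends on the outcome of another.

Mastermind is a relative of this problem in which adaptivity matters. Codemaker hides a string $x\in[k]^n$, and Codebreaker tries to determine it by making guesses $q\in[k]^n$. In \emph{black-peg Mastermind}, the answer to a guess is
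$$bp(x,q):=|\{i\in[n]: x_i=q_i\}|.$$
In \emph{white-peg Mastermind}, Codebreaker also learns the total number of black and white pegs, which is the maximum of $bp(x,q')$ over all rearrangements $q'$ of $q$.

Chv\'atal \cite{Chv} showed that static guesses match the counting bound $\Omega(n\log k/\log n)$ when $k\leq n^{1-\varepsilon}$. For $k=n$, Doerr, Doerr, Sp\"ohel and Thomas \cite{DDST} proved that $\Omega(n\log n)$ static guesses are needed, whereas $\OO(n\log\log n)$ adaptive ones suffice. Martinsson and Su \cite{MS} lowered the latter bound to $\OO(n)$ with a randomized strategy. The deterministic problem was then settled for all $n$ and $k$ by Martinsson \cite{Mar}.

\begin{theorem}[Martinsson]\label{thm:black}
For $n,k\geq2$, an optimal deterministic strategy for black-peg Mastermind makes $\Theta(n\log k/\log n+k)$ guesses in the worst case.
\end{theorem}

\begin{theorem}[Martinsson]\label{thm:white}
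For $n,k\geq2$, an optimal deterministic strategy for white-peg Mastermind makes $\Theta(n\log k/\log n+k/n)$ guesses in the worst case.
\end{theorem}

Both results rest on the main theorem of \cite{Mar}, a general divide-and-conquer principle stated below as Theorem~\ref{thm:main}. Its proof in \cite{Mar} recursively applies a weighing scheme of fixed size, which answers three arbitrary queries and has room for one extra bit. This is enough when all queries that split the game have answer $0$ or $1$. The splitting queries in Mastermind have larger answers, and recovering one of these takes the cooperation of several levels of the recursion. To arrange this, \cite{Mar} introduces periodic schedules of bounds, strategies whose answers are predictable modulo prescribed powers of two, and a way of interleaving such strategies that preserves predictability.

In this paper, we prove Theorem~\ref{thm:main} in full without any of these notions. The new idea is to \emph{let the weighing scheme grow with the depth of the recursion}. An answer then either fits entirely in the current scheme, or is so heavy, and therefore so rare, that we can afford to ask for it on its own. Hence the levels need not cooperate.

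Several ingredients come from earlier work. Signed queries, and the plan of preparing one part of a game while solving another, are due to Martinsson and Su \cite{MS}, and the same plan is followed in \cite{Mar}. Our weighing scheme is a signed variant of the constructions of Lindstr\"om \cite{Lin71} and Bshouty \cite{Bsh}, see also \cite{JP}. The applications follow \cite{Mar}, except that we merge its two splitting arguments into one and do not need sparse coin-weighing.

Section~\ref{sec:games} recalls the framework of \cite{Mar} and states the main theorem. In Section~\ref{sec:applications} we deduce Theorems~\ref{thm:black} and~\ref{thm:white}. The main theorem is proved in Section~\ref{sec:proof}, which can be read directly after Section~\ref{sec:games}. Section~\ref{sec:conclusion} contains some final remarks. All logarithms are to base $2$.

\section{Query games}\label{sec:games}

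A \emph{query game} $A=(Q_A,\mathcal F_A)$ consists of a set $Q_A$ of \emph{queries} and a non-empty set $\mathcal F_A$ of \emph{codewords} $f:Q_A\to\mathbb Z$, all of which vanish at a distinguished query $0$. One codeword $f$ is hidden, and the answer to a query $q$ is $f(q)$. A \emph{strategy} chooses each query as a function of the previous answers. It is a \emph{solution} if the answers always determine $f$. The game whose only query is $0$ is denoted by $\emptyset$.

In the \emph{sum} $A+B$, a codeword is hidden in each of the two terms, a query is a pair $(q_A,q_B)$, and its answer is $f_A(q_A)+f_B(q_B)$. We can query one term of a sum by putting $0$ in all others. For sets of games, $\A+\B$ denotes the set of all $A+B$ with $A\in\A$ and $B\in\B$.

\begin{definition}
A strategy for $A$ is a \emph{reduction} to a set of games $\B$ if, when it ends, Codebreaker can name a game $B\in\B$ and a map $\varphi:Q_B\to Q_A$ such that $f\mapsto f\circ\varphi$ maps the codewords consistent with the answers injectively into $\mathcal F_B$.

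A strategy is \emph{bounded} if, before each query, Codebreaker can name an integer $b$ such that the answer must lie in $[0,b]$. The \emph{weight} of the query is $\log^2(b+1)$. The strategy has weight at most $w$ if the weights of its queries add up to at most $w$ for every hidden codeword. We write $\A\bred{w}\B$ if every game in $\A$ has a bounded reduction to $\B$ of weight at most $w$.
\end{definition}

After a reduction, Codebreaker can play $B$ by asking $\varphi(q)$ in place of $q$, and solving $B$ solves $A$. Reductions can therefore be performed one after another, and on individual terms of a sum. A reduction to $\emptyset$ is the same as a solution.

A query with $b=0$ can be skipped, so we always assume that $b\geq1$. Call $\lceil\log(b+1)\rceil$ the \emph{length} of the query. We then have
\begin{equation}\label{eq:length}
1\leq\lceil\log(b+1)\rceil\leq\log^2(b+1),
\end{equation}
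so the weight of a strategy bounds both its number of queries and their total length.

We can now state the main theorem, which is \cite[Theorem 2.6]{Mar}. The special case where $b=1$ for all queries is \cite[Theorem 2.5]{Mar}.

\begin{theorem}[Martinsson]\label{thm:main}
Let $\alpha>0$, and let $\A_1,\A_2,\dots$ be sets of query games with
$$\A_1\bred{\alpha}\emptyset\qquad\text{and}\qquad \A_n\bred{\alpha n}\A_{\lceil n/2\rceil}+\A_{\lfloor n/2\rfloor}\quad\text{for all }n\geq2.$$
Then every game in $\A_n$ can be solved with $\OO(\alpha n)$ queries.
\end{theorem}

For comparison, the recursion has at most $\lceil\log n\rceil+1$ levels, each of weight at most $\alpha n$. Performing the reductions one at a time thus gives
\begin{equation}\label{eq:naive}
\A_n\bred{\alpha n(\lceil\log n\rceil+1)}\emptyset.
\end{equation}
On the way to Theorem~\ref{thm:main} we also obtain the following, which is \cite[Proposition 3.2]{Mar}.

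\begin{proposition}\label{prop:sum}
A sum of $P\geq2$ games, each having a bounded solution of weight at most $w$, can be solved with $\OO(Pw/\log P)$ queries.
\end{proposition}

\section{Applications}\label{sec:applications}

Both versions of Mastermind will be reduced to the same auxiliary game.

\subsection{Grid games}

In a \emph{grid game}, a set $X$ of cells in a finite rectangular grid is hidden. Codebreaker knows the \emph{count} of every row and column, that is, how many elements of $X$ it contains. A query is a set $q$ with at most one cell in each column, and its answer is $|X\cap q|$. Let $\G_m$ be the set of grid games with $|X|\leq m$, on grids of any size.

\begin{proposition}\label{prop:grid}
For $m\geq2$, every game in $\G_m$ can be solved with $\OO(m)$ queries. It also has a bounded solution of weight $\OO(m\log m)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main} and \eqref{eq:naive}, it suffices to check the hypotheses of that theorem with $\alpha=3$. If $|X|\leq1$, the counts determine $X$ and no queries are needed. Otherwise, use the column counts to pick a column $c$ with at most $m/2$ elements of $X$ strictly on either side. For each row with count $r\geq1$, query its cell in column $c$, and then the set of its cells to the left of $c$. These two queries have weight $1+\log^2(r+1)\leq3r$, so the total weight is at most $3m$.

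We now know $X$ on column $c$, as well as all counts of the two grids to the left and right of $c$. The union of a query in the left grid and a query in the right grid is a valid query, and the answers add. Hence we have a reduction to $\G_{\lceil m/2\rceil}+\G_{\lfloor m/2\rfloor}$.
\end{proof}

\subsection{Black-peg Mastermind}

\begin{proof}[Proof of Theorem~\ref{thm:black}]
A guess has at most $n+1$ possible answers, so at least $n\log k/\log(n+1)$ guesses are needed. At least $k-1$ are needed as well, since $k-2$ guesses with answer $0$ leave at least two possible colors in every position.

For the upper bound, we first find a string $y$ with $y_i\neq x_i$ for all $i$. Let $q_S$ be the guess with color $2$ on $S\subseteq[n]$ and color $1$ elsewhere. Then
$$bp(x,q_S)-bp(x,q_\emptyset)+|S|=\sum_{i\in S}z_i,$$
where $z_i$ is $0$ if $x_i=1$, is $2$ if $x_i=2$, and is $1$ otherwise. After guessing $q_\emptyset$, we can thus play a sum of $n$ games, each solved by one query with $b=2$. Proposition~\ref{prop:sum} gives all $z_i$, and hence a suitable $y$, in $\OO(n/\log n)$ guesses.

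Now view $x$ as the set of cells $(x_i,i)$ in a grid with $k$ rows and $n$ columns. We can ask any grid query by guessing the color of the chosen cell in each position $i$, or $y_i$ if no cell is chosen. All column counts are $1$.

If $k>n^{1/4}$, we query the $k$ rows and apply Proposition~\ref{prop:grid}. This takes $\OO(n+k)$ guesses, and $n=\OO(n\log k/\log n)$ in this range.

If $k\leq n^{1/4}$, we regard the game as a sum of $P=\lceil n/k^2\rceil\geq\sqrt n$ blocks, each with at most $k^2$ columns. Querying the rows of a block and then applying Proposition~\ref{prop:grid} solves it with weight
$$k\log^2(k^2+1)+\OO(k^2\log k)=\OO(k^2\log k).$$
By Proposition~\ref{prop:sum}, the sum can be solved in $\OO(n\log k/\log n)$ guesses.
\end{proof}

\subsection{White-peg Mastermind}

\begin{proof}[Proof of Theorem~\ref{thm:white}]
A guess has at most $(n+1)^2$ possible answers, so $\Omega(n\log k/\log n)$ guesses are needed. Moreover, if $t$ guesses receive no pegs, then at least $k-tn$ constant strings remain possible, so at least $(k-1)/n$ guesses are needed.

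If $k\leq n$, then $k=\OO(n\log k/\log n)$ and the upper bound follows from Theorem~\ref{thm:black}. For $k>n$, it suffices to use $\OO(n+k/n)$ guesses. Let $X$ be the set of colors occurring in $x$, so that $|X|\leq n$. By guessing $n+1$ constant strings, we find a color $c\notin X$. For any set $Y$ of at most $n$ colors, we can now learn $|X\cap Y|$ with one guess: list each color of $Y$ once, fill the remaining positions with $c$, and count all pegs.

Write the colors in a grid with $n$ columns and $\lceil k/n\rceil$ rows, leaving any spare cells empty. One guess per row gives the row counts. Deleting the rows with count $0$ leaves at most $n$ rows, so one guess per column gives the column counts. Since a grid query has at most $n$ cells, Proposition~\ref{prop:grid} then finds $X$ in $\OO(n)$ guesses. Finally, Theorem~\ref{thm:black} applied to the colors $X\cup\{c\}$ finds $x$ in $\OO(n)$ more guesses.
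\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The plan is as follows. We first show that when $2^d$ arbitrary strategies are run side by side, each of their queries can carry $\Omega(d)$ additional bits for free. It takes weight $\OO(d\alpha n)$ to split a game into enough terms for this, so the spare room in $\OO(\alpha n)$ queries can pay for the splitting needed with $2d$ in place of $d$. We then recurse. The splitting queries that are too long to be carried have weight $\Omega(d^2)$. There are only $\OO(\alpha n/d)$ of them, and this is summable over $d=4,8,16,\dots$.

A \emph{signed query} is a pair of queries $(q,q')$, with answer $f(q)-f(q')$. It can be simulated by two ordinary queries, and an ordinary query $q$ can be viewed as $(q,0)$. Given signed queries in distinct terms of a sum, any linear combination of their answers with coefficients in $\{-1,0,1\}$ is the answer to a single signed query in the sum. Indeed, we swap the pairs with coefficient $-1$ and replace those with coefficient $0$ by $(0,0)$.

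We begin with the weighing scheme. Say that an unknown integer has \emph{length} $\ell$ if it is known to lie in $\{0,\dots,2^\ell-1\}$.

\begin{lemma}\label{lem:weigh}
Suppose that for each $R\subseteq[d]$ we have a list of unknown integers, in which the last entry is unrestricted and the other entries have given lengths adding up to at most $|R|$. Then there are $2^d$ linear combinations of the unknowns, with coefficients in $\{-1,0,1\}$, whose values determine all of them.
\end{lemma}

\begin{proof}
Let $z_{R,i}$ be the $i$th entry in list $R$, and let $s_{R,i}\leq|R|$ be the total length of the entries before it. Form a polynomial $g_{R,i}$ from the monomial $t^R:=\prod_{j\in R}t_j$ by replacing $s_{R,i}$ of its factors $t_j$ by $2t_j-1$. Then $g_{R,i}$ takes values in $\{-1,0,1\}$ on $\{0,1\}^d$. Our linear combinations are the values on $\{0,1\}^d$ of
$$g:=\sum_{R,i}z_{R,i}\,g_{R,i}.$$
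As $g$ is multilinear, these values determine its coefficients. The coefficient of $t^R$ is
$$\sum_i2^{s_{R,i}}z_{R,i}$$
plus a contribution from the lists of proper supersets of $R$. If we treat the sets $R$ in order of decreasing size, that contribution is already known, and so we learn the displayed sum. Repeated division with remainder then gives $z_{R,1},z_{R,2},\dots$, the last entry being the final quotient.
\end{proof}

For $d=1$, this recovers two integers $a,c$ and a bit $z$ from $a-c$ and $a+c+z$, which is the Cantor--Mills step used in \cite{MS}. Next, we use the scheme to run strategies in parallel.

\begin{lemma}\label{lem:ride}
Let $d$ be a positive multiple of $4$ and let $M=2^d$. Consider $M+P$ strategies in a sum game, no two of which query the same term. Of these, $M$ are \emph{carriers}, each making at most $T$ signed queries, and $P$ are \emph{riders}, each bounded with weight at most $w$. Then all of them can be run to the end using at most
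$$\max\left(MT,\;Mw+\frac{8Pw}{d}\right)+\frac{16Pw}{d^2}$$
signed queries.
\end{lemma}

\begin{proof}
Whenever the next query of a rider has length more than $d/4$, we ask it on its own. Such a query has weight more than $d^2/16$, so this happens at most $16Pw/d^2$ times.

All other queries are answered in rounds. A round starts with an empty list for each $R\subseteq[d]$. For each unfinished rider in turn, put its next query in any list $R$ where it fits, meaning that the total length stays at most $|R|$. If it fits nowhere, postpone it. Then end each of the $M$ lists with the next query of a different carrier, or with $0$ if that carrier has finished. By Lemma~\ref{lem:weigh}, $M$ signed queries give the answers to everything in the lists.

The carriers finish within $T$ rounds. A round in which nothing is postponed advances every unfinished rider, so by \eqref{eq:length} at most $w$ such rounds take place before all riders finish. If a query is postponed, then every list with $|R|\geq d/2$ holds rider queries of total length more than $d/4$. There are at least $M/2$ such lists, so by \eqref{eq:length} the round uses up more than $Md/8$ of the riders' weight. This happens at most $8Pw/(Md)$ times. Altogether, there are at most $\max(T,\,w+8Pw/(Md))$ rounds.
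\end{proof}

The count of rounds above is the usual analysis of greedy scheduling, as in Graham \cite{Gra}.

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
Apply Lemma~\ref{lem:ride} with the given solutions as riders, with carriers that ask nothing, and with $d=4\lceil(\log P)/8\rceil$. As $M\leq16\sqrt P$, the cost is $\OO(Pw/\log P)$.
\end{proof}

Now let $\A_1,\A_2,\dots$ be as in Theorem~\ref{thm:main}. To avoid rounding, put $\B_h:=\{\emptyset\}\cup\A_1\cup\dots\cup\A_{2^h}$. Since $\emptyset=\emptyset+\emptyset$, we have
\begin{equation}\label{eq:split}
\B_h\bred{\alpha2^h}\B_{h-1}+\B_{h-1}\qquad\text{for all }h\geq1.
\end{equation}

\begin{claim}\label{claim:main}
Let $h\geq0$ and let $d$ be a positive multiple of $4$. Every game in $\B_h$ has a solution that consists of a bounded \emph{opening} of weight at most $4d\cdot\alpha2^h$, followed by an \emph{endgame} of at most $(72+256/d)\cdot\alpha2^h$ signed queries.
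\end{claim}

\begin{proof}
We use induction on $h$, for all $d$ at once. If $h<2d$, then by \eqref{eq:naive} the opening can solve the whole game with weight at most $(h+1)\alpha2^h\leq2d\cdot\alpha2^h$.

Otherwise, we apply \eqref{eq:split} for $2d$ levels. This has weight at most $2d\cdot\alpha2^h$ and leaves a sum of $4^d$ games in $\B_{h-2d}$. Divide them into four groups of $P=4^{d-1}$ terms, and put $u:=\alpha2^h/4=P\cdot\alpha2^{h-2d}$. By the induction hypothesis \emph{with $2d$ in place of $d$}, each term has an opening of weight at most $w:=8du/P$ and an endgame of at most $(72+128/d)u/P$ signed queries.

Our opening consists of the splitting above, followed by the openings of the first group, one at a time. Its weight is at most $2d\cdot\alpha2^h+8du=4d\cdot\alpha2^h$.

Our endgame has four phases. In phase $i$, we use Lemma~\ref{lem:ride} to play the endgames of group $i$, with the openings of group $i+1$ as riders (there are no riders when $i=4$). The $P$ endgames are shared equally among $M=2^d$ carriers, each of which plays its share in sequence. So we may take $MT=(72+128/d)u$. Since $d\geq4$, we have $M\leq P/d$, and hence
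$$Mw+\frac{8Pw}{d}\leq\frac{9Pw}{d}=72u\leq MT.$$
Each phase therefore takes at most
$$MT+\frac{16Pw}{d^2}=\left(72+\frac{128}{d}\right)u+\frac{128}{d}\,u=\left(72+\frac{256}{d}\right)u$$
signed queries. After four phases all terms are solved, and $4u=\alpha2^h$.
\end{proof}

To prove Theorem~\ref{thm:main}, apply Claim~\ref{claim:main} with $d=4$ and $h=\lceil\log n\rceil$. By \eqref{eq:length}, the opening makes at most $16\alpha2^h$ queries, and the endgame can be simulated by $2\cdot136\alpha2^h$ queries. The total is at most $576\alpha n$. \qed

\section{Conclusion}\label{sec:conclusion}

As in \cite{Mar}, the strategies obtained here are explicit. Apart from the given reductions, they only use greedy packing, interpolation of multilinear polynomials and division with remainder. The shorter proof does give a worse constant: we get $576\alpha n$ queries, without any attempt at optimization, where \cite{Mar} gets $64\alpha n$.

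It is remarked in \cite{Mar}, without proof, that the weight $\log^2(b+1)$ can be replaced by a more slowly growing function. The argument above works for $\log^{1+\varepsilon}(b+1)$ with any fixed $\varepsilon>0$. The length of a query is then at most twice its weight, so the bound in Lemma~\ref{lem:ride} becomes
$$\max(MT,\,Mw+16Pw/d)+Pw(4/d)^{1+\varepsilon}.$$
The same induction proves Claim~\ref{claim:main} with $136+Cd^{-\varepsilon}$ in place of $72+256/d$, where $C=32\cdot4^{\varepsilon}/(1-2^{-\varepsilon})$. For $\varepsilon=0$, our bound on the number of queries asked on their own is no longer summable over $d$. We do not know whether Theorem~\ref{thm:main} holds with the weight $\log(b+1)$.

\end{document}
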